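\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}[1]{\mathbb P\left[#1\right]}

\begin{document}

\title{Labeled chip-firing: one third of the stabilization sequences sort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 05C57}
\keywords{Labeled chip-firing, sorting, Poissonization}

\begin{abstract}
In labeled chip-firing, $n$ numbered chips start at one site of $\Z$. A move takes two chips sharing a site and sends the smaller one to the left and the larger one to the right. For even $n$ the chips always end up sorted. For odd $n$, Hopkins, McConville, and Propp conjectured that a uniformly random stabilization sequence sorts the chips with probability tending to $1/3$. We prove this with a stretched exponential error bound, and we show that almost all the other sequences end at an adjacent transposition. The main step is to show that a typical sequence finishes at a macroscopic distance from both ends of the final row of chips.
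\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

This article studies uniformly random stabilization sequences of labeled chip-firing. We first recall the rules. Put $n$ chips with distinct integer labels on one site of $\Z$. A \emph{move}, or \emph{firing}, selects two chips at a common site $x$, and sends the smaller one to $x-1$ and the larger one to $x+1$. A \emph{stabilization sequence} is a sequence of moves after which no two chips share a site.

The game without labels was analyzed by Anderson, Lov\'asz, Shor, Spencer, Tardos, and Winograd \cite{ALSSTW}. It always terminates, and neither the final set of occupied sites nor the number of firings at a given site depends on the choices made. Hopkins, McConville, and Propp \cite{HMP} proved that for even $n$ the labels do not depend on the choices either: they always end in increasing order. Klivans and Liscio \cite{KL} gave a second proof, by showing that the last moves of the game form a square grid of comparisons between two chips. Extensions to root systems and to trees can be found in \cite{GHMP,MN}.

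For odd $n$ the grid is absent and sorting can fail. For instance, there are three stabilization sequences for $n=3$, and only one of them sorts. For larger odd $n$ the failure can be drastic, since any prescribed chip can be kept at its initial site throughout the game. Nevertheless, simulations led to \cite[Conjecture 27]{HMP}, which says that a random game sorts with probability tending to $1/3$. The conjecture was made for three notions of a random game. Two of them are Markov chains with explicit steps: one picks a uniformly random available move, or a uniformly random unstable site and then a pair of its chips. The third is the uniform measure on all stabilization sequences.

Our subject is the third notion, for which the conjecture is a statement of asymptotic enumeration. Here the probability of a move is proportional to the number of ways to finish the game after it. The same feature is present in uniformly random sorting networks \cite{AHRV}, where it is handled through a bijection with Young tableaux. For stabilization sequences we know of no such bijection and no formula for their number. We also know of no earlier proof that the proportion of sorting sequences stays bounded away from zero. We show that this proportion does tend to $1/3$.

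\subsection{Main Results}

From now on $n=2m+1$, the labels are $0,1,\dots,2m$, and all chips start at site $m$. By \cite[Lemma 4 and Proposition 5]{HMP}, the game ends with one chip on each of the sites $0,1,\dots,2m$, and site $x$ fires
\[
 F(x)=\tfrac12\, y(y+1),\qquad y=\min(x,2m-x),
\]
times. The total number of moves is $N=m(m+1)(2m+1)/6$. The final configuration is \emph{sorted} if chip $i$ is at site $i$ for every $i$.

\begin{thm}\label{thm:main}
There exist $c,\eps>0$ such that for all large $m$ a uniformly random stabilization sequence of $2m+1$ chips satisfies
\[
 \Bigl|\pr{\text{the final configuration is sorted}}-\frac13\Bigr|\le \exp(-cm^{9/10}).
\]
Moreover, with probability at least $1-\exp(-cm^{9/10})$ the final configuration is either sorted, or is obtained from the sorted one by exchanging the chips at two adjacent sites of $[\eps m,(2-\eps)m]$.
\end{thm}

We obtain Theorem \ref{thm:main} from two statements, one about the sites and one about the labels. The \emph{schedule} of a stabilization sequence is the list of the $N$ sites at which it fires. At any moment of the game, the \emph{profile} is the function
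\[
 u(x)=\text{the number of firings that remain to be made at }x,\qquad x\in\Z.
\]

\begin{definition}\label{def:regular}
A schedule is \emph{$\eps$-regular} if $u(x+1)\ge u(x)$ just before every firing at a site $x$ with $u(x)\le x\le\eps m$, and if the same holds for the schedule reflected by $x\mapsto 2m-x$.
\end{definition}

\begin{thm}\label{thm:regular}
There exist $c,\eps>0$ such that for all large $m$ the schedule of a uniformly random stabilization sequence is $\eps$-regular with probability at least $1-\exp(-cm^{9/10})$.
\end{thm}

\begin{thm}\label{thm:criterion}
For every $\eps\in(0,1)$ there is $c>0$ such that the following holds for all large $m$. Fix an $\eps$-regular schedule, and at each firing choose the pair of chips uniformly at random. The last firing takes place at a site $a$ with $\eps m<a<(2-\eps)m$, which then holds three chips. With probability at least $1-e^{-cm}$, these are the chips $a-1,a,a+1$, and every other chip $i$ is at site $i$.
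\end{thm}

\begin{remark}
Theorem \ref{thm:criterion} applies to any way of generating the schedule that ignores the labels. We prove regularity only under the uniform measure, and we make no claim about the two Markov chains of \cite[Conjecture 27]{HMP}.
\end{remark}

\subsection{Methods}

The proof of Theorem \ref{thm:regular} has the following steps.
\begin{itemize}
\item We attach continuous times to the firings. The schedule becomes an array of real numbers, and probabilities become ratios of weighted volumes. This is the Poissonization used for Young tableaux in \cite{GR,GX}.
\item We compare this array with an independent array of interlacing particles, which we call a \emph{barrier}, by passing to their entrywise maximum and minimum. The maximum is again a schedule, which removes the unknown partition function from the estimates. The operation is in the spirit of cluster swapping \cite{Sh} and cell transfer \cite{LP}.
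\item A barrier of slope $1/2$, which is the slope of maximal entropy in the bead model \cite{Bo,Go}, bounds the profile near site $0$.
\item Barriers given by Poissonized Young tableaux of rectangular shape then show that the maximum of the profile stays at a macroscopic distance from site $0$ during the last part of the game.
\end{itemize}

For Theorem \ref{thm:criterion} we first use a supermartingale to place every chip within $o(m)$ of its target. We then identify the last firings with a sequence of bubble-sort passes, each of which makes at most one error. The error of a pass is repaired by the next pass, so only the error of the last one survives.

\section{Preliminaries}

Throughout, $m$ is large, and $C,c$ are positive constants that do not depend on $m$ and may change from line to line. Intervals of sites are intersected with $\Z$.

\subsection{Profiles}

For a profile $u$ we write $|u|=\sum_x u(x)$ and $\|u\|=\max_x u(x)$, and we set
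\[
 p(x)=u(x)-u(x-1),\qquad q(x)=u(x)-u(x+1).
\]
Since the game ends with one chip per site, the current number of chips at $x\in[0,2m]$ is
\begin{equation}\label{eq:chips}
 \nu(x)=1+p(x)+q(x).
\end{equation}
A firing at $x$ lowers $u(x)$ by one and $\nu(x)$ by two. Hence, a sequence of unit decrements leading from $F$ to $0$ is a schedule if and only if \eqref{eq:chips} stays nonnegative on $[0,2m]$. We give a firing with $\nu$ chips present the \emph{weight} $\binom\nu2$. The number of stabilization sequences with a given schedule is the product of its weights.

The \emph{cells} of $u$ are the pairs $(x,l)$ with $1\le l\le u(x)$. The cell $(x,l)$ is \emph{fired} when $u(x)$ drops from $l$ to $l-1$. \emph{Row} $l$ of $u$ is the set $\{x: u(x)\ge l\}$. A \emph{block} of an integer sequence is a run of consecutive terms that all belong to $\{\sigma,\sigma+1\}$ for some $\sigma$.

\begin{lemma}\label{lem:profile}
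Every profile $u$ occurring in the game has the following properties.
\begin{enumerate}[(a)]
\item It is unimodal, so its rows are intervals.
\item For $1\le x\le 2m$ we have $p(x)\le 1+\min\bigl(2u(x)/x,\sqrt{2u(x)}\bigr)$. If $u(x)\le x$, then $p(x)\le1$. The same bounds hold for $q(x)$, $0\le x<2m$, with the distance $x$ replaced by $2m-x$.
\item The sequence of increments of $u$ splits into at most $C(1+\sqrt{\|u\|})$ blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[A,B]$ be the smallest interval containing all chips. We claim that every $[x,y]\subset[A,B]$ holds at least $y-x$ chips. Suppose that this is true before a firing at $z$. After the firing, an interval not containing $z$ is a single site or lies in the old $[A,B]$, and it has lost nothing. If $z\in[x,y]$, then each nonempty part $[x,z-1]$, $[z+1,y]$ is such an interval and has gained a chip. So these parts hold at least $z-x$ and $y-z$ chips, which proves the claim.

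By \eqref{eq:chips}, $p(x+1)-p(x)=1-\nu(x)$ on $[0,2m]$. Therefore $p(x)=x$ for $0\le x\le A$, and $p(x)=x-2m-1$ for $B<x\le 2m+1$. The claim gives
\begin{equation}\label{eq:concave}
 p(y)\le p(x)+1,\qquad A\le x\le y\le B+1.
\end{equation}
If $p(y)>0$, then $y\le B$, and so $p(x)\ge\min(x,p(y)-1)\ge0$ for $1\le x\le y$. This gives (a). We also have $p(y)\le y$. So if $p(y)\ge2$, then
\[
 u(y)>\sum_{x=1}^y\min(x,p(y)-1)\ge\max\Bigl(y,\ \frac{y(p(y)-1)}2\Bigr).
\]
This gives (b) for $p$, and the bounds for $q$ follow by reflection. For (c), cut $[A,B+1]$ at each index where the running minimum of $p$ drops. By \eqref{eq:concave} the pieces are blocks, and by (b) there are at most $C(1+\sqrt{\|u\|})$ of them. By (b), the number of nonzero increments outside $[A,B+1]$ obeys the same bound.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $h\ge1$, and suppose that the current profile satisfies $u\le h$ on $[0,M]$. In any continuation of the game, the product of the weights of all firings at the sites $1,\dots,M-1$ is at most $\exp(Ch^{3/2})$.
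\end{lemma}

\begin{proof}
Put $\gamma=1+\sqrt{2h}$ and $Q=\sum_{x=1}^M p(x)^2$. By Lemma \ref{lem:profile}, $|p(x)|\le\gamma$ for $1\le x\le M$ from now on, and $Q\le2h\gamma$. A firing with $\nu$ chips at a site of $[1,M-1]$ decreases $Q$ by exactly $2(\nu-2)$. Each of the at most $h$ firings at $M$ increases $Q$ by at most $2\gamma+1$, and other firings do not change $Q$. Hence $\sum(\nu-2)\le Ch\gamma$. Now use $\binom\nu2\le3^{\nu-2}$.
\end{proof}

\subsection{Poissonization}

Take a uniformly random stabilization sequence and, independently, $N$ independent uniform points of $(0,N)$. Assign the points to the moves in \emph{decreasing} order, so that the clock runs down from $N$ to $0$. Let $T(x,l)$ be the time at which the cell $(x,l)$ is fired. The profile at time $t$ is
\[
 u_t(x)=\#\{l: T(x,l)<t\},
\]
which is nondecreasing in $t$. The density of the array $T$ is proportional to the product of the weights. It follows that, given $u_t$ and all earlier moves, the times of the cells of $u_t$ have density proportional to the product of their weights. This density is supported on the arrays with entries in $(0,t)$ that describe a continuation of the game.

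By Lemma \ref{lem:profile}(a), the function $x\mapsto T(x,l)$ first decreases and then increases. We call these two parts the \emph{branches} of row $l$.

The variable $|u_t|$ is binomial with mean $t$. By Chernoff's bound at integer times and monotonicity, with probability at least $1-e^{-cm}$ we have
\begin{equation}\label{eq:clock}
 t/2\le|u_t|\le2t\qquad\text{for all }t\in[m,N].
\end{equation}

\subsection{Exchange with a barrier}\label{sec:exchange}

Fix $t$ and condition on $u_t=u$. Let $J$ be an interval of $\Z$ that contains $0$ and has right endpoint $M\ge1$. Let $\underline v\le\overline v$ be functions $J\to\Z_{\ge0}$ such that
\begin{equation}\label{eq:suitable}
 \overline v\ge u\ \text{ on }J,\qquad \underline v(M)\ge u(M).
\end{equation}
Put $R=\{(x,l): x\in J,\ \underline v(x)<l\le\overline v(x)\}$. An array $S\in(0,t)^R$ with distinct entries, increasing in $l$, defines the functions
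\[
 v_s(x)=\underline v(x)+\#\{l: S(x,l)<s\},\qquad 0\le s\le t.
\]

\begin{definition}
The array $S$ is a \emph{barrier} if $v_s(x)-v_s(x-1)\in\{0,1\}$ for all $s$ and all $x$ with $x-1,x\in J$.
\end{definition}

Set $T=t$ on the elements of $R$ that are not cells of $u$, and define
\[
 \Omega=\{(x,l)\in R: T(x,l)<S(x,l)\},\qquad T^-=\min(T,S)\in(0,t)^R .
\]

\begin{lemma}\label{lem:exchange}
Suppose that $u\le h$ on $J$, where $h\ge1$. Let $S$ be independent of $T$ and uniformly distributed on a set $\mathcal V$ of barriers. For every family $\mathcal O$ of subsets of $R$ and every measurable $\mathcal S\subset(0,t)^R$,
\begin{equation}\label{eq:exchange}
 \pr{\Omega\in\mathcal O,\ T^-\in\mathcal S}\le|\mathcal O|\,\exp(Ch^{3/2})\,\frac{\vol\mathcal S}{\vol\mathcal V}.
\end{equation}
\end{lemma}

\begin{proof}
Define an array $T^+$ on the cells of $u$ by $T^+=S$ on $\Omega$ and $T^+=T$ elsewhere. Its profile at time $s$ is $u^+_s=\min(u_s,v_s)$ on $J$, and $u^+_s=u_s$ off $J$. By \eqref{eq:suitable}, $u^+_s$ can differ from $u_s$ only on $[1,M-1]$.

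Let $\nu^+$ be the expression \eqref{eq:chips} for $u_s^+$. If $u^+_s(x)=u_s(x)$, then $\nu^+(x)\ge\nu(x)\ge0$, because the values at the neighbors can only have decreased. Otherwise $0<x<M$ and
\[
 \nu^+(x)\ge1+2v_s(x)-v_s(x-1)-v_s(x+1)\ge0.
\]
Thus $T^+$ describes a continuation of the game from $u$.

A cell $(x,l)\notin\Omega$ is fired at the same time in both arrays, and just before that time $u^+_s(x)=u_s(x)$. So its weight in $T^+$ is at least its weight in $T$. Writing $\operatorname{wt}$ for the product of the weights, Lemma \ref{lem:weights} gives $\operatorname{wt}(T)\le\exp(Ch^{3/2})\operatorname{wt}(T^+)$.

For a fixed $\Omega$, the map $(T,S)\mapsto(T^+,T^-)$ permutes coordinates. Let $Z=\int\operatorname{wt}(T)\,dT$, the integral being over all continuations from $u$. Each $\Omega\in\mathcal O$ contributes to the left side of \eqref{eq:exchange} at most
\[
 \frac{\exp(Ch^{3/2})}{Z\vol\mathcal V}\int\operatorname{wt}(T^+)\,dT^+\int_{\mathcal S}dT^-=\exp(Ch^{3/2})\frac{\vol\mathcal S}{\vol\mathcal V}.\qedhere
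\]
\end{proof}

To keep $|\mathcal O|$ small, we will shift the barrier and use the following observation.

\begin{lemma}\label{lem:shift}
Let $(a_i)_{i\in I}$ and $(b_j)_{j\in I'}$ be indexed by integer intervals, and suppose that both are increasing or both are decreasing. For $r\in\Z$, let $k(r)$ be the number of maximal intervals in the set $\{i\in I\cap(I'-r): a_i<b_{i+r}\}$. Then $\sum_r(k(r)-1)_+\le|I|+|I'|$.
\end{lemma}

\begin{proof}
By symmetry, assume that both sequences increase. Put $f(i)=\min I'+\#\{j: b_j\le a_i\}$. Then $a_i<b_{i+r}$ if and only if $r\ge f(i)-i$. The truth value of this inequality differs between $i$ and $i+1$ for $|f(i+1)-f(i)-1|$ values of $r$. Since $f$ is nondecreasing with total increase at most $|I'|$, these numbers sum to at most $|I|+|I'|$.
\end{proof}

\section{The random profile near an endpoint}

In this section \emph{with high probability} means outside an event of probability at most $\exp(-cm^{9/10})$.

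\subsection{Statement of the result}

\begin{thm}\label{thm:monotone}
There is $c_0>0$ such that, with high probability, $u_s$ is nondecreasing on $[0,c_0m]$ for all $s\le c_0m^2$.
\end{thm}

We prove this by three applications of Lemma \ref{lem:exchange}: one with a barrier of slope $1/2$, and two with rectangular barriers.

\subsection{A barrier of slope one half}

In this subsection
\[
 t=m^2,\qquad L=64m,\qquad W=2m+2,\qquad J=[0,W-1],\qquad z=\pi L/t .
\]

\begin{prop}\label{prop:half}
Fix $\delta\in(0,1/2)$. With high probability,
\[
 u_{\delta m^2}(x)\le6\delta L+x/2\qquad\text{for all }x\ge0.
\]
\end{prop}

The proof needs a lower bound for $\vol\mathcal V$ and an upper bound for $\vol\mathcal S$ with matching leading terms.

\begin{lemma}\label{lem:ring}
There exist integer-valued functions $\underline v(x)=x/2+O(m^{2/3})$ and $\overline v(x)=L+x/2+O(m^{2/3})$ on $J$ such that the set $\mathcal V$ of all barriers between them satisfies
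\[
 z^{|R|}\vol\mathcal V\ge\exp(WL-Cm).
\]
\end{lemma}

Here $\underline v$ may take negative values; we will shift both functions upwards before using them.

\begin{proof}
Consider the words $\omega\in\{0,1\}^{\Z/W\Z}$ with $W/2$ ones. Let $U$ be the matrix of the moves in which a one jumps from $x-1$ to an empty position $x$. If the ones are at $x_1,x_2,\dots$, put
\[
 \psi(\omega)=\mathrm{const}\cdot\prod_{i<j}\bigl|e^{2\pi\mathbf i x_i/W}-e^{2\pi\mathbf i x_j/W}\bigr|,\qquad\sum_\omega\psi(\omega)^2=1.
\]
This is the Slater determinant of $W/2$ consecutive frequencies symmetric about $0$. It is a left and right eigenvector of $U$ with eigenvalue $\Lambda=1/\sin(\pi/W)$. Hence the Markov chain that performs a move $\omega\to\omega'$ at rate $z\psi(\omega')/\psi(\omega)$ has stationary law $\psi^2$ and constant total jump rate $z\Lambda$; cf.\ \cite{Go}. Run it for time $t$ in stationarity. A path from $\omega$ to $\omega'$ with $k$ jumps has density
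\[
 \psi(\omega)\psi(\omega')z^ke^{-z\Lambda t}\le z^ke^{-WL}
\]
with respect to Lebesgue measure on the jump times.

Encode the path by a function $v$ on $J$ with $v(x+1)-v(x)=\omega(x)$. Start with $v(0)=L$, and lower $v(x)$ by one at each jump from $x-1$ to $x$. Reading the clock downwards, we get a barrier.

The law $\psi^2$ is determinantal with a projection kernel of density $1/2$. By \cite[Theorem 7]{HKPV}, the number of ones in an arc is therefore a sum of independent Bernoulli variables. The number of jumps is Poisson with mean $WL+O(1)$. By the inequalities of Hoeffding and Chebyshev, with probability at least $1/2$ the initial and final functions are of the stated form. There are at most $e^{Cm}$ such pairs of functions, so one of them has probability at least $e^{-Cm}$. The bound on the density finishes the proof.
\end{proof}

\begin{lemma}\label{lem:spectral}
Let $\mathcal X$ be a finite set of functions $J\to\Z$, each with increments that split into at most $D$ blocks. For an interval $I\subset J$, join two functions of $\mathcal X$ by an edge if they differ only at one site of $I$, and by one there. The adjacency matrix $A_I$ of this graph has operator norm
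\[
 \|A_I\|\le\frac{2|I|}\pi+C\sqrt{DW}.
\]
\end{lemma}

\begin{proof}
Scan the increments of a function from left to right, starting a new block only when forced to. This produces at most $D$ blocks. \emph{Mark} an increment if it starts a block or is the first occurrence of the second value in its block. There are at most $2D$ marks.

An edge at a site $x\notin\{0,W-1\}$ changes two consecutive increments. Call it \emph{ordinary} if neither of the two is marked at either end of the edge. Orient each other edge away from an end where such a mark occurs, and arbitrarily if $x\in\{0,W-1\}$. The resulting directed graph has out-degrees at most $8D+4$ and in-degrees at most $2W$. So these edges contribute at most $2\sqrt{2W(8D+4)}$ to the norm.

The two ends of an ordinary edge have the same blocks and the same minimum in each block, since unmarked increments do not affect the scan. Subtracting these minima turns the increments into a word of zeros and ones, and the edge into an exchange $10\leftrightarrow01$. Thus each component of the graph of ordinary edges is a subgraph of the exchange graph on words of length $k=|I|+1$. The adjacency operator of the exchange graph is that of a path on $k$ vertices, acting on the exterior algebra. Its eigenvalues are sums of distinct numbers $2\cos\frac{\pi j}{k+1}$, $1\le j\le k$. The largest one is at most $2(k+1)/\pi$.
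\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:half}]
First, \eqref{eq:clock} implies $\|u_t\|\le L$. Indeed, suppose that $H=\|u_t\|>L$ is attained at $x$, and by symmetry let $x\ge m$. By Lemma \ref{lem:profile}(b), $p\le5H/m$ on $[m/2,2m]$. So $u_t\ge H/2$ on $[x-m/10,x]$, and $|u_t|\ge Hm/20>2m^2$, a contradiction. We condition on $u_t=u$ with $\|u\|\le L$.

Suppose that the asserted inequality fails at a site $x_0$. By Lemma \ref{lem:profile}(b), when we move from $x_0$ in the direction of $m$ (in either direction if $x_0=m$), the profile drops by at most $257$ per step during the first $m/2$ steps. So there is an interval $I\subset J$ with $|I|=\lfloor\delta L/300\rfloor$ such that
\begin{equation}\label{eq:bad}
 u_{\delta t}(x)\ge5\delta L+x/2,\qquad x\in I.
\end{equation}
There are at most $W$ choices of $I$, so it suffices to bound the probability of \eqref{eq:bad} for a fixed $I$.

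Take a uniformly random barrier from Lemma \ref{lem:ring}, and shift it upwards by an integer $r\in[\delta L,2\delta L]$. The shifted functions are nonnegative and satisfy \eqref{eq:suitable}. Apply Lemma \ref{lem:shift} in each column and sum over the columns. We find that for every $T$ and $S$ there is an $r$ for which $\Omega$ is a union of at most $W(1+4/\delta)$ vertical intervals. The family $\mathcal O$ of such unions has size $\exp(O(m\log m))$. By a union bound over $r$, it suffices to fix $r$ and bound the probability that \eqref{eq:bad} holds and $\Omega\in\mathcal O$.

The array $T^-$ encodes the path $w_s=\max(u_s,v_s)$, which goes from $\overline v$ to $\underline v$ by unit decrements. Consider a block of increments of $u_s$. If its values lie in $\{0,1\}$, then so do the corresponding increments of $w_s$. Otherwise $u_s-v_s$ is monotone there, and the increments of $w_s$ split into at most three blocks. By Lemma \ref{lem:profile}(c), the path stays in the set $\mathcal X$ of functions between $\underline v$ and $\overline v$ with at most $D=C\sqrt m$ blocks. Further, \eqref{eq:bad} implies that each column $x\in I$ of $R$ has at least $2\delta L$ cells with $T^-<\delta t$. Let $\mathcal S$ be the set of arrays with these two properties.

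Give the cell $(x,l)\in R$ the factor $z$ if $x\notin I$. For $x\in I$, give it the factor $2z$ if its time is less than $\delta t$, and the factor $\beta z$ otherwise, where $\beta=\frac{1-2\delta}{1-\delta}$. On $\mathcal S$ the product of the factors is at least
\[
 z^{|R|}\exp\bigl(\kappa L|I|-O(m^{5/3})\bigr),\qquad\kappa=2\delta\log2+(1-2\delta)\log\beta .
\]
We have $\kappa>0$, since $\kappa$ is the relative entropy of the Bernoulli law with parameter $2\delta$ with respect to the one with parameter $\delta$.

Now integrate the product of the factors over all paths in $\mathcal X$. The result is an entry of a product $e^{(1-\delta)tB}e^{\delta tB'}$. Here $B$ and $B'$ are the matrices of unit decrements in $\mathcal X$, weighted by the factors in force during the two time intervals. Use $\|e^{\tau B}\|\le\exp(\tau\|B+B^{\mathsf T}\|/2)$, and apply Lemma \ref{lem:spectral} to $I$ and to the two intervals of $J\setminus I$. Since $2\delta+(1-\delta)\beta=1$, the integral is at most
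\[
 \exp\bigl(ztW/\pi+O(m^{7/4})\bigr)=\exp\bigl(WL+O(m^{7/4})\bigr).
\]
Comparing with Lemma \ref{lem:ring}, we get $\vol\mathcal S/\vol\mathcal V\le e^{-cm^2}$. Lemma \ref{lem:exchange} with $h=L$ completes the proof.
\end{proof}

\subsection{Rectangular barriers}

Now $t$ is arbitrary. Let $1\le h\le M$ be integers, and condition on a profile $u_t$ with
\begin{equation}\label{eq:low}
 u_t\le h\quad\text{on }[0,M].
\end{equation}
For an integer $r\ge0$ put $J=[-h-r,M]$ and
\[
 \overline v(x)=\#\{l\in[1,h]: l-h-r\le x\},\qquad \underline v(x)=\overline v(x-M).
\]
Then \eqref{eq:suitable} holds, and $R$ has $h$ rows of length $M$:
\[
 R=\{(l-h-r+i,\ l): 1\le l\le h,\ 0\le i<M\}.
\]
Any array that decreases in $i$ and increases in $l$ is a barrier. These arrays are the Poissonized Young tableaux of the $h\times M$ rectangle. By the hook length formula, the set $\mathcal V$ of such arrays with entries in a given interval of length $\tau$ has
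\begin{equation}\label{eq:hook}
 \vol\mathcal V=\tau^{hM}\prod_{j=0}^{h-1}\frac{j!}{(M+j)!}\ge\Bigl(\frac{\tau^M}{M!}\Bigr)^h\binom{M+h}h^{-h}.
\end{equation}
Each row of $T^-$ is a union of three monotone subsequences with prescribed directions: one comes from $S$ and two come from the branches of $T$. Such a sequence of length $k$ has at most $9^k$ possible relative orders, since it suffices to assign each position and each rank to a subsequence.

Given $\theta\in(0,1/2]$, call row $l\le h$ \emph{hurried} if at least $M/20$ of its cells with $1\le x\le M-h$ are fired within the union of two subintervals of $(0,t/2)$ of length $\theta t$.

\begin{lemma}\label{lem:hurried}
For every $\eps>0$ there is $\theta=\theta(\eps)\in(0,1/2]$ such that, whenever $M\ge80$ and \eqref{eq:low} holds, the probability that more than $\eps h$ rows are hurried is at most $e^{-M}$.
\end{lemma}

\begin{proof}
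Take $r=0$ and barriers with entries in $(t/2,t)$. Let $\mathcal O$ consist of all $2^{hM}$ subsets of $R$. The cells that make a row hurried lie in $R$ and have $T^-=T$.

The possible rows of $T^-$ have volume at most $9^Mt^M/M!$. For a hurried row we may multiply this bound by the probability that, among $M$ independent uniform points of $(0,t)$, at least $M/20$ lie in two subintervals of $(0,t/2)$ of length $\theta t$. Each such subinterval lies in one of at most $1/\theta$ fixed intervals of length $2\theta t$. So this probability is at most $\theta^{-2}2^M(4\theta)^{M/20}\le C^M\theta^{M/40}$.

There are at most $2^h$ choices of the hurried rows. By \eqref{eq:exchange} and \eqref{eq:hook}, the probability in question is at most $(C\theta^{\eps/40})^{hM}$ with an absolute constant $C$. Take $\theta$ small.
\end{proof}

When the maximum of the profile stays to the right of $M$, the loss of a constant factor per cell can be avoided.

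\begin{lemma}\label{lem:sharp}
Put $\mu=h/M$, $\eta=\mu^{1/10}$, and $M'=\lfloor(1-5\eta)M\rfloor$. If $\mu$ is smaller than an absolute constant and \eqref{eq:low} holds, then
\[
 \pr{\|u_{\sqrt\mu\,t}\|>h\ \text{ and }\ u_{\eta t}(M')>h\mu^{1/3}}\le\exp(-cM^{9/10}).
\]
\end{lemma}

\begin{proof}
Take barriers with entries in $(0,t)$, and shifts $0\le r\le\eta M$. In each row, $\Omega$ meets the increasing branch of $T$ in an interval, because $S$ decreases along the row. On the decreasing branch we apply Lemma \ref{lem:shift}. So for every $T$ and $S$ there is an $r$ for which $\Omega$ is a union of at most $4h/\eta$ horizontal intervals. The family $\mathcal O$ of such unions satisfies
\[
 \log|\mathcal O|\le C\eta^{-1}h\log M\le C\sqrt\mu\,hM,
\]
where we used $\mu\ge1/M$. Fix $r$, and assume that the event in the statement occurs.

For $s\in[\sqrt\mu\,t,t]$ the maximum of $u_s$ exceeds $h$, so it is attained to the right of $M$. Hence $u_s$ is nondecreasing on $J$, and in each row of $R$ the cells with $T^-<s$ form a final segment. Thus a row of $T^-$ consists of a decreasing sequence, followed by $k\ge0$ entries smaller than $\sqrt\mu\,t$. The volume of such rows is at most
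\[
 \sum_{k=0}^M\frac{t^{M-k}}{(M-k)!}\,\frac{(9\sqrt\mu\,t)^k}{k!}=(1+9\sqrt\mu)^M\frac{t^M}{M!}.
\]

Let $h'=\lfloor h\mu^{1/3}\rfloor+1$. In each of the rows $1,\dots,h'$, all cells with $x\ge M'$ have $T^-<\eta t$. There are at least $M-h-r-M'\ge3\eta M$ such cells in the row. Repeat the last computation with a factor $2$ for each entry below $\eta t$. The volume for one of these rows is then at most
\[
 2^{-3\eta M}(1+\eta+18\sqrt\mu)^M\frac{t^M}{M!}\le e^{-\eta M+18\sqrt\mu M}\frac{t^M}{M!}.
\]

We also have $\log\binom{M+h}h\le C\sqrt\mu\,M$ and $h^{3/2}\le\sqrt\mu\,hM$. By \eqref{eq:exchange}, \eqref{eq:hook}, and a union bound over $r$, the probability in question is at most
\[
 M\exp\bigl(C\sqrt\mu\,hM-\eta Mh'\bigr).
\]
Since $\eta h'\ge\mu^{13/30}h$, for small $\mu$ this is at most $M\exp(-\eta M/2)$. Finally, $\eta M\ge M^{9/10}$, and $M\ge1/\mu$ is large.
\end{proof}

We iterate this lemma. Starting from $(t_0,h_0,M_0)$, put $\mu_i=h_i/M_i$ and
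\[
 h_{i+1}=\lfloor h_i\mu_i^{1/3}\rfloor,\qquad M_{i+1}=\lfloor(1-5\mu_i^{1/10})M_i\rfloor,\qquad t_{i+1}=\mu_i^{1/10}t_i,
\]
stopping when $h_i=0$. For the indices with $h_i\ge1$, put
\[
 \rho_i=\frac{mh_i}{\sqrt{\mu_i}\,t_i}=\frac{m\sqrt{\mu_i}\,M_i}{t_i}.
\]

\begin{cor}\label{cor:iterate}
There is an absolute constant $\mu_*>0$ with the following property. Fix $c_1>0$, and let $c_1m\le M_0\le m$ and $1\le h_0\le\mu_*M_0$. Then $\rho_{i+1}\le\rho_i/2$. With high probability, if $u_{t_0}\le h_0$ on $[0,M_0]$, then one of the following holds:
\begin{enumerate}[(A)]
\item $u_s$ is nondecreasing on $[0,M_0/2]$ for all $s\le t_0$;
\item $\|u_{\sqrt{\mu_i}\,t_i}\|\le h_i$ for some $i$ with $\rho_i\ge1/4$.
\end{enumerate}
\end{cor}

\begin{proof}
For small $\mu_*$ we have $\mu_{i+1}\le2\mu_i^{4/3}$ and $h_{i+1}\le h_i/2$. So there are $O(\log m)$ steps, $M_i\ge M_0/2$ for all $i$, and $\rho_{i+1}/\rho_i\le\sqrt2\,\mu_i^{1/6-1/10}\le1/2$.

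Assume \eqref{eq:clock}. If $\rho_i<1/4$, then $|u_{\sqrt{\mu_i}\,t_i}|\ge\sqrt{\mu_i}\,t_i/2>2mh_i$, and so $\|u_{\sqrt{\mu_i}\,t_i}\|>h_i$. If (B) fails, this last inequality therefore holds at every step.

Suppose that $u_{t_i}\le h_i$ on $[0,M_i]$. By unimodality, $u_s$ is then nondecreasing on $[0,M_i]$ for $s\in[t_{i+1},t_i]$. By Lemma \ref{lem:sharp}, with high probability $u_{t_{i+1}}\le h_{i+1}$ on $[0,M_{i+1}]$. After the last step the profile vanishes on $[0,M_0/2]$. This gives (A).
\end{proof}

\subsection{Proof of Theorem \ref{thm:monotone}}

We first choose constants, in the following order. Let
\[
 \eps_1=\mu_*/10,\qquad\theta_1=\theta(\eps_1),\qquad K=1200/\theta_1 .
\]
Choose $\eps_2>0$ with $2\eps_2\le\mu_*$, $\eps_2\le1/(32K)$, and $2K\sqrt{2\eps_2}<1/4$. Let $\theta_2=\theta(\eps_2)$ and $j_0=\lceil1/(\theta_2\eps_2)\rceil$. Finally, choose $\delta>0$ so small that $b=\lceil384\,\delta m\rceil$ satisfies
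\begin{equation}\label{eq:delta}
 3b\cdot4^{j_0}<m/(8K).
\end{equation}
Below we apply the preceding results a bounded number of times, at deterministic times and with $M\ge cm$. We may therefore assume that all their conclusions hold, together with \eqref{eq:clock}.

\smallskip\noindent{\bf Step 1.} We show that either the conclusion of the theorem holds, or
\begin{equation}\label{eq:flat}
 \|u_t\|\le h,\qquad h\le Kt/m,\qquad cm\le h\le3b,
\end{equation}
for one of a bounded number of deterministic pairs $(t,h)$.

By Proposition \ref{prop:half}, $u_{\delta m^2}\le3b$ on $[0,4b]$. Apply Lemma \ref{lem:hurried} at time $\delta m^2$ with $h=3b$, $M=4b$, and $\eps_1$. Put $t_0=\theta_1\delta m^2$ and $h_0=\lfloor3\eps_1b\rfloor$. Row $h_0+1$ of $u_{t_0}$ has fewer than $b/5$ sites in $[1,b]$, because otherwise the rows $1,\dots,h_0+1$ would all be hurried. This row is an interval. Hence it either avoids $[0,b/2]$ or is contained in $[1,b]$.

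In the second case $\|u_{t_0}\|\le3b$, and \eqref{eq:flat} holds for $(t_0,3b)$.

In the first case apply Corollary \ref{cor:iterate} with $M_0=\lfloor b/2\rfloor$. Here $\mu_0\to6\eps_1$ as $m\to\infty$, and $\rho_0\le K$. Alternative (A) is the conclusion of the theorem. In alternative (B) we have $i\le\log_2(4K)$, so $h_i\ge cm$. With $t=\sqrt{\mu_i}\,t_i$ we have $h_i=\rho_it/m\le Kt/m$, and \eqref{eq:flat} holds for $(t,h_i)$.

\smallskip\noindent{\bf Step 2.} Assume \eqref{eq:flat}; in particular, $t\ge cm^2$. For each $j=1,\dots,j_0$ apply Lemma \ref{lem:hurried} at time $t$ with $M=4^jh$ and $\eps_2$. Call $(M/4,3M/4]$ the $j$th \emph{window}. The windows are disjoint, and the $j$th one lies in $[1,M-h]$.

Fix a row, and consider the windows contained in this row of $u_{t/2}$. The cells of such a window are fired within two subintervals of $(0,t/2)$, one for each branch. For different windows, the subintervals of the same branch are disjoint. So the total length of all these subintervals is at most $t$, and the row is hurried for all but at most $1/\theta_2$ of these windows.

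Consequently, the number of pairs consisting of a row of $u_{t/2}$ and a window contained in it is at most
\[
 j_0\eps_2h+h/\theta_2\le2j_0\eps_2h .
\]
Redefine $h_0=\lfloor2\eps_2h\rfloor$. Then some window is not contained in row $h_0+1$ of $u_{t/2}$.

On the other hand, this row is long. Indeed, $|u_{t/2}|\ge t/4\ge mh/(4K)$, while the lowest $h_0$ rows have at most $2mh_0\le mh/(8K)$ cells. There are at most $h$ rows, so row $h_0+1$ has at least $m/(8K)$ sites. If it contained a site of $[0,h]$, then by \eqref{eq:delta} it would contain every window. Therefore $u_{t/2}\le h_0$ on $[0,h]$.

Apply Corollary \ref{cor:iterate} with this $h_0$, $t_0=t/2$, and $M_0=h$. Now $\rho_0\le2K\sqrt{2\eps_2}<1/4$. So (B) is impossible, and (A) holds. \qed

\section{Sorting along a regular schedule}

In the first two subsections the schedule is fixed, and the pair of chips at each firing is chosen uniformly at random.

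\subsection{Chips approach their targets}

We use the following deterministic bound \cite[Lemma 12]{HMP}: the $k$ smallest chips never move to the right of site $m+k/2$. The exponential weights in the next proof are of the kind used in the duality of the asymmetric exclusion process \cite{Sc}.

\begin{prop}\label{prop:confine}
For every $\eta\in(0,1)$ there is $c>0$ such that, for all large $m$ and every schedule, the following holds with probability at least $1-e^{-cm}$. Whenever a chip $i$ is at a site $x$ with $u(x)\le m$, we have $|x-i|\le\eta m$.
\end{prop}

\begin{proof}
Reflecting both the sites and the labels preserves the rules. So it suffices to prove $x\le i+\eta m$ for a fixed chip $i$, and we may assume that $i\le(2-\eta)m$. Color the $k=i+1$ smallest chips red, and let $y_1\ge\dots\ge y_k$ be their positions. They stay in $[0,(2-\eta/3)m]$. Put
\[
 V=\sum_{j=1}^k\lambda^j\exp\bigl(y_j-G(u(y_j))\bigr),\qquad\lambda=e^{1+\eta/8},\qquad G(h)=\delta m\log(1+h/m),
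\]
where $\delta\le\eta/4$ is a small constant to be chosen. In this proof $C$ and the constants in $O(\cdot)$ depend only on $\eta$.

Consider a firing at a site $x\ge\eta m/4$ that holds at least one red chip, and let $h=u(x)$. By Lemma \ref{lem:profile}(b) and $p(x)+q(x)\ge1$, the numbers $|p(x)|$, $|q(x)|$, $\nu(x)$ are at most $C(1+h/m)$. Let $P\ge2/\nu(x)$ be the probability that the fired pair contains a red chip. Then
\[
 0\le G(h)-G(h-1)\le C\delta P,\qquad G(u(x\pm1))-G(h-1)=O(\delta).
\]

Let $j$ be the largest index with $y_j=x$, and put $A=\lambda^je^{x-G(h-1)}$. First lower $u(x)$ without moving the chips. Since the factors $\lambda^j$ are geometric, this increases $V$ by at most $C\delta PA$. If the pair contains a red chip, then $y_j$ decreases by one, and the term $A$ is multiplied by $e^{-1+O(\delta)}$. If both chips are red, then in addition the position with the smallest index among those at $x$ increases by one. This multiplies a term of size at most $A/\lambda$ by $e^{1+O(\delta)}$. Hence the expected increment of $V$ is at most
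\[
 PA\Bigl(e^{-1}-1+\frac{e-1}\lambda+O(\delta)\Bigr)=PA\Bigl(-(1-e^{-1})(1-e^{-\eta/8})+O(\delta)\Bigr).
\]
This is negative for small $\delta$.

A firing at a site without red chips does not change $V$. A firing at $x<\eta m/4$ increases $V$ by at most $B=2\lambda^ke^{\eta m/4+1}$. So $V+B|u|$ is a nonnegative supermartingale. For large $m$ we have $G(F(m))\ge m$, so its initial value is at most $(N+1)B\le Cm^3e^{i+\eta m/2}$.

If chip $i$ is at a site $x>i+\eta m$ with $u(x)\le m$, then $V\ge e^{i+\eta m-\delta m}$. By the maximal inequality, this ever happens with probability at most $Cm^3e^{-\eta m/4}$.
\end{proof}

\subsection{The lowest rows}\label{sec:rows}

Assume now that the schedule is $\eps$-regular, and put $D=\lfloor\eps m\rfloor$. For $1\le l\le D$, let \emph{pass} $l$ be the set of cells $(x,l)$ with $l\le x\le2m-l$. The \emph{type} of a cell is the pair $(p(x),q(x))$ just before it is fired.

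\begin{lemma}\label{lem:types}
Each pass $l$ has a site $a_l$, with $D<a_l<2m-D$, such that its cells have type $(1,0)$ for $x<a_l$, type $(1,1)$ for $x=a_l$, and type $(0,1)$ for $x>a_l$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:profile}(b), $p,q\le1$ for these cells. Also $p+q\ge1$, so only the three listed types occur. By regularity, the type is $(1,0)$ for $x\le D$ and $(0,1)$ for $x\ge2m-D$. If $(x,l)$ has $q=0$, then $(x+1,l)$ is fired after it and has $p=1$. If $(x,l)$ has $q=1$, then $(x+1,l)$ is fired before it and has $p=0$. The stated pattern follows.
\end{proof}

By \eqref{eq:chips}, three chips are present when $(a_l,l)$ is fired, and two are present at each other cell of the pass. A chip present at the firing of $(x,l)$ is next present at the firing of $(x-1,l-p)$, $(x,l-1)$, or $(x+1,l-q)$, according to whether it moves left, stays, or moves right. Here $(y,0)$ stands for the final position $y$. Thus pass $l$ carries the larger chip of each pair rightwards on the left of $a_l$, and the smaller chip leftwards on the right of $a_l$. It delivers exactly one chip to $(x,l-1)$ for each $x\in[l-1,2m-l+1]$. Each of its cells receives one chip from outside the pass, except that the two end cells receive two.

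We arrange the chips in a word indexed by $[0,2m]$. The chips that enter pass $D$ are put at the positions of the cells they enter, with the second chips of the end cells at positions $D-1$ and $2m-D+1$. For $l<D$, each end cell of pass $l$ receives one chip that does not come from pass $l+1$. These two chips are put at positions $l-1$ and $2m-l+1$. The final configuration is obtained from this word by the following operations, performed for $l=D,D-1,\dots,1$, with $a=a_l$.
\begin{enumerate}[(i)]
\item Sort the pairs of entries at $(l-1,l),(l,l+1),\dots,(a-2,a-1)$, in this order. Do the same at $(2m-l,2m-l+1),\dots,(a+1,a+2)$. Then sort the three entries at $a-1,a,a+1$.
\item Exchange the entries at $(a-1,a)$, do nothing, or exchange the entries at $(a,a+1)$, according to whether the chip that stays at the firing of $(a,l)$ is the smallest, the middle, or the largest of the three.
\end{enumerate}
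The alternatives in (ii) are uniformly distributed and independent for different $l$.

\begin{prop}\label{prop:passes}
With probability at least $1-e^{-cm}$, the word is sorted after operation \textup{(i)} of pass $1$.
\end{prop}

\begin{proof}
Let $\eta=\eps/50$, $r=\eta m+1$, and $H=\lfloor D/4\rfloor$. By Proposition \ref{prop:confine}, we may assume that, before each pass, every entry of the word differs from its position by at most $r$. By Chernoff's bound, we may also assume that operation (ii) does nothing in at least $2r$ of the passes $2,\dots,H$.

Fix $k\in[1,2m]$. Replace the labels smaller than $k$ by $0$ and the others by $1$. This commutes with the operations, so it suffices to show that each of these binary words gets sorted.

Suppose that $k\le D/2$. Then all zeros start to the left of position $D-1$. They never move right, because operation (ii) involves only positions at least $D$. Initially the part of the word at positions at least $D$ is sorted. If the part at positions at least $l$ is sorted before pass $l$, then operation (i) inserts the entry at $l-1$ into it. So the whole word is sorted after operation (i) of pass $1$. The case $k\ge2m+1-D/2$ is symmetric.

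For the remaining $k$, associate with the word the Young diagram of all pairs $(i,j)$ such that the $i$th one from the left precedes the $j$th zero from the right. Let $\Phi$ be the maximum of $i+j-1$ over the diagram, and $\Phi=0$ if the word is sorted. A corner $(i,j)$ corresponds to a factor $10$ at positions $(k-1+i-j,\ k+i-j)$, and sorting this pair removes the corner. An exchange of adjacent entries adds at most one box, so it increases $\Phi$ by at most one.

Before pass $H$, all entries involved in an inversion lie in $[k-r,k-1+r]$, so $\Phi\le2r$. As long as $\Phi\le2r+1$, all corners correspond to pairs inside $[H-1,2m-H+1]$. For $l\le H$, operation (i) can be written as a sequence of sortings of adjacent pairs that includes each of these pairs. A factor $10$ persists until its own pair is sorted. Hence operation (i) removes all corners of the diagram, and it decreases $\Phi$ by at least one if $\Phi>0$.

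Let $\Phi_l$ be the value after operation (i) of pass $l$. We have shown that $\Phi_H\le2r$ and $\Phi_{l-1}\le\Phi_l$. Moreover, $\Phi_{l-1}\le\max(\Phi_l-1,0)$ if operation (ii) of pass $l$ does nothing. This happens at least $2r$ times, so $\Phi_1=0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Assume \eqref{eq:clock} and the conclusion of Theorem \ref{thm:monotone}, and take $\eps<\min(1/4,c_0/16)$. Suppose that just before some firing we have $u(x+1)<u(x)\le x\le\eps m$. By Theorem \ref{thm:monotone}, this firing has time at least $c_0m^2$, and so $|u|\ge c_0m^2/2$.

By unimodality, the maximum $H$ of $u$ is attained in $[0,x]$. By Lemma \ref{lem:profile}(b), $q\le1+2H/m$ on $[0,m]$. Hence $H\le\eps m+\eps m(1+2H/m)$, which gives $H\le4\eps m$. Then $|u|\le8\eps m^2<c_0m^2/2$, a contradiction.

The law of the schedule is invariant under reflection, so the second condition of Definition \ref{def:regular} also holds with high probability.
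\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Before the last firing the profile consists of a single cell, which has type $(1,1)$. By Lemma \ref{lem:types} this cell is $(a_1,1)$, and $\eps m<a_1<(2-\eps)m$. The word after operation (i) of pass $1$ lists the three chips at $a_1$ in positions $a_1-1,a_1,a_1+1$, and every other chip at its final site. So the theorem follows from Proposition \ref{prop:passes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The number of available pairs at a firing depends only on the schedule. Hence, conditionally on its schedule, a uniformly random stabilization sequence chooses each pair uniformly. By Theorems \ref{thm:regular} and \ref{thm:criterion}, outside an event of probability $\exp(-cm^{9/10})$, the last firing acts on the chips $a-1,a,a+1$ at a site $a\in(\eps m,(2-\eps)m)$, and all other chips are in place.

On this event the result is sorted if the middle chip stays, and it is an adjacent transposition otherwise. The middle one of the three chips stays with probability exactly $1/3$. Both assertions follow after replacing $\eps$ by $\eps/2$.
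\end{proof}

\begin{thebibliography}{99}

\bibitem{ALSSTW} R.~Anderson, L.~Lov\'asz, P.~Shor, J.~Spencer, \'E.~Tardos, and S.~Winograd, Disks, balls, and walls: analysis of a combinatorial game, \emph{Amer. Math. Monthly} 96 (1989), 481--493.

\bibitem{AHRV} O.~Angel, A.~E.~Holroyd, D.~Romik, and B.~Vir\'ag, Random sorting networks, \emph{Adv. Math.} 215 (2007), 839--868.

\bibitem{Bo} C.~Boutillier, The bead model and limit behaviors of dimer models, \emph{Ann. Probab.} 37 (2009), 107--142.

\bibitem{GHMP} P.~Galashin, S.~Hopkins, T.~McConville, and A.~Postnikov, Root system chip-firing II: central-firing, arXiv:1708.04849.

\bibitem{Go} A.~Gordenko, Limit shapes of large skew Young tableaux and a modification of the TASEP process, arXiv:2009.10480.

\bibitem{GR} V.~Gorin and M.~Rahman, Random sorting networks: local statistics via random matrix laws, \emph{Probab. Theory Related Fields} 175 (2019), 45--96.

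\bibitem{GX} V.~Gorin and J.~Xu, Random sorting networks: edge limit, arXiv:2207.09000.

\bibitem{HMP} S.~Hopkins, T.~McConville, and J.~Propp, Sorting via chip-firing, \emph{Electron. J. Combin.} 24(3) (2017), P3.13; arXiv:1612.06816.

\bibitem{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag, Determinantal processes and independence, \emph{Probab. Surv.} 3 (2006), 206--229.

\bibitem{KL} C.~Klivans and P.~Liscio, Confluence in labeled chip-firing, arXiv:2006.12324.

\bibitem{LP} T.~Lam and P.~Pylyavskyy, Cell transfer and monomial positivity, \emph{J. Algebraic Combin.} 26 (2007), 209--224.

\bibitem{MN} G.~Musiker and S.~Nguyen, Labeled chip-firing on binary trees with $2^n-1$ chips, arXiv:2206.02007.

\bibitem{Sc} G.~M.~Sch\"utz, Duality relations for asymmetric exclusion processes, \emph{J. Stat. Phys.} 86 (1997), 1265--1287.

\bibitem{Sh} S.~Sheffield, Random surfaces, \emph{Ast\'erisque} 304 (2005).

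\end{thebibliography}

\end{document}
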